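\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{thmT}{Theorem \ref{thm_T}}
\newtheorem*{thmWP}{Theorem \ref{thm_WP}}
\numberwithin{equation}{section}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Area}{Area}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Sparseness of the filling-systole subspace]{Sparseness of the
filling-systole subspace by counting short geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_g\subset\mathcal M_g$ be the set of hyperbolic surfaces whose systoles
fill. Gao proved that a Weil--Petersson random surface is at Teichm\"uller
distance at least $\frac15\log\log g$ from $X_g$. We give a short proof by
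counting: a surface close to $X_g$ has many short geodesics, and a random
surface has few. The same count gives Gao's estimate for the Weil--Petersson
distance, improved to $0.7\sqrt{\log g}$. The only facts we quote about random
surfaces are Mirzakhani's integration formula and standard volume estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Let $\mathcal M_g$ be the moduli space of closed hyperbolic surfaces of genus
$g\ge2$. The \emph{systoles} of a surface $S$ are its shortest closed geodesics,
and their length is $\sys(S)$. They \emph{fill} if they cut $S$ into disks.
Thurston \cite{Thu} proposed the set $X_g$ of surfaces with filling systoles as
a spine for $\mathcal M_g$. Anderson, Parlier and Pettet \cite{APP16} began the
study of its metric shape. Gao \cite{Gao} then showed that $X_g$ is sparse: most
surfaces, in the sense of the Weil--Petersson probability measure $P_{WP}$, are
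far from it.

Gao's proof rests on two theorems about random surfaces. The first, due to Nie,
Wu and Xue \cite[Theorems 1 and 2]{NWX}, provides a separating geodesic of length
about $2\log g$ with a half collar of width about $\frac12\log g$. It is proved
by a delicate second moment computation at that length, in which intersecting
pairs of curves are controlled by a generalized McShane identity. The second is
Mirzakhani's tail bound for the systole \cite[Theorem 2.8]{MP}. We know of no
other proof of sparseness. The purpose of this paper is to give one that uses
neither theorem.

\subsection{Results and perspectives}
Write $d_{\mathcal T}$ and $d_{wp}$ for the Teichm\"uller and Weil--Petersson
distances. Our first statement contains Gao's main result
\cite[Theorem 4.3]{Gao}, with any constant below $\frac14$ allowed in place of
$\frac15$.

\begin{thmT}
For every function $\omega(g)\to\infty$,
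\[
P_{WP}\Big(d_{\mathcal T}(S,X_g)<\tfrac14\log\log g-\omega(g)\Big)\to0
\quad\text{as } g\to\infty .
\]
In particular $P_{WP}\big(d_{\mathcal T}(S,X_g)<\frac15\log\log g\big)\to0$.
\end{thmT}

The second statement implies \cite[Theorem 5.7]{Gao}, where the radius is
$0.6521(\sqrt{\log g}-\sqrt{7\log\log g})$.

\begin{thmWP}
As $g\to\infty$,
\[
P_{WP}\Big(d_{wp}(S,X_g)<0.7\sqrt{\log g}\Big)\to0 .
\]
\end{thmWP}

The explicit surfaces of \cite{Gao}, and its results on critical points of the
systole function, are not treated here.

\subsection{Methods}
As in \cite{Gao}, we compare a random surface $S$ with a surface $S'\in X_g$ in
two steps. A short curve on $S$ bounds $\sys(S')$, and this bounds the lengths on
$S$ of all the systoles of $S'$. The difference lies in how a contradiction is
reached. Gao shows that one of these curves must cross a wide collar. We
observe that there are too many of them. For reasons of area they number at
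least $g/\sys(S')$, whereas $S$ has at most $g^{2/3}$ simple closed geodesics of
length at most $\frac35\log g$. Thus Markov's inequality replaces the theorem of
Nie, Wu and Xue.

For the short curve on $S$ we need only that $\sys(S)$ is bounded in
probability. This is known from Mirzakhani--Petri \cite[Theorem 4.1]{MP}. We
include a direct proof, which involves only disjoint pairs of curves of bounded
length.

For Theorem \ref{thm_WP} the same count shows that the points of small
injectivity radius cover too little area to contain a filling graph. We then
apply Wu's Lipschitz estimate \cite{Wu}, as Gao does.

The ingredients have earlier sources. The lower bound on the number of filling
systoles is a variant of \cite[Theorem 3]{APP11}. The area bound in Lemma
\ref{lem_thin} follows Mirzakhani \cite[\S4.4]{Mir13} and Monk \cite[\S2]{Mon}.
In Lemma \ref{lem_sys}, discarding some curves before taking a second moment is a
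familiar device (compare \cite{NWX}), and the passage from crossing geodesics to
a short pair of pants is as in Monk--Thomas \cite{MT}. What we add is the
observation that these counts suffice for sparseness.

\subsection{Organization}
Section \ref{sec_pre} recalls the standard tools. Theorem \ref{thm_T} is proved
in Section \ref{sec_T} and Theorem \ref{thm_WP} in Section \ref{sec_WP}. Numbered
results from other papers are cited according to their arXiv versions.

\section{Preliminaries}\label{sec_pre}

\subsection{Teichm\"uller distance and lengths}
Closed geodesics are unoriented, and $N(S,L)$ is the number of simple closed
geodesics of length at most $L$ on $S$. Systoles are simple. We have
$\Area(S)=4\pi(g-1)$, and in Fermi coordinates one sees that the
$w$-neighborhood of a closed geodesic of length $\ell$ has area at most
$2\ell\sinh w$.

The Teichm\"uller distance between marked surfaces is half the logarithm of the
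least quasiconformal dilatation. Distances in $\mathcal M_g$ are infima over
markings, so it is enough to bound distances between marked surfaces.

\begin{lemma}[Wolpert {\cite[Lemma 3.1]{Wol}}]\label{lem_wolpert}
Let $S,S'$ be marked surfaces and $K=e^{2d_{\mathcal T}(S,S')}$. Then
$K^{-1}\ell_\gamma(S)\le\ell_\gamma(S')\le K\ell_\gamma(S)$ for every essential
closed curve $\gamma$.
\end{lemma}

\subsection{Weil--Petersson volumes}
Let $V_{h,n}(x_1,\dots,x_n)$ be the Weil--Petersson volume of the moduli space
of genus $h$ surfaces with $n$ geodesic boundary components of lengths $x_i$.
Put $V_{h,n}=V_{h,n}(0,\dots,0)$ and $V_g=V_{g,0}$. Expectation with respect to
$P_{WP}$ is written $\E$.

A \emph{$k$-multicurve} is an ordered $k$-tuple of pairwise disjoint simple
closed geodesics. It is \emph{separating} if its complement is disconnected.
Below, $k$ is fixed and $g$ is large.

\begin{theorem}[Mirzakhani \cite{Mir07}; see {\cite[Theorem 2.2]{MP}} and
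{\cite[\S2.3]{NWX}}]\label{thm_int}
Let $\gamma$ be a $k$-multicurve cutting the surface into $q$ pieces, the $i$-th
having genus $g_i$ and $n_i$ boundary components. The expected number of
multicurves in the mapping class group orbit of $\gamma$ with all components of
length at most $L$ is
\[
\frac{C_\gamma}{V_g}\int_{[0,L]^k}\ \prod_{i=1}^qV_{g_i,n_i}(x^{(i)})\;
x_1\cdots x_k\,dx .
\]
Here $x^{(i)}$ lists the boundary lengths of the $i$-th piece when $\gamma_j$
has length $x_j$. The constant satisfies $0<C_\gamma\le1$, and $C_\gamma=2^{-k}$
if $q=1$.
\end{theorem}

The following estimates go back to Mirzakhani and Mirzakhani--Zograf
\cite{Mir13,MZ}. In \cite{MP}, (a) is Lemma 2.7, (b) is Theorem 2.5 with
Proposition 3.1, and (c) is contained in Lemma 3.2.

\begin{theorem}\label{thm_vol}\leavevmode
\begin{enumerate}
\item[(a)] $V_{h,n}(x_1,\dots,x_n)\le e^{(x_1+\dots+x_n)/2}\,V_{h,n}$.
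\item[(b)] As $g\to\infty$, uniformly for bounded $x_j\ge0$,
\[
\frac{V_{g-k,2k}(x_1,x_1,\dots,x_k,x_k)}{V_g}\to
\prod_{j=1}^k\Big(\frac{\sinh(x_j/2)}{x_j/2}\Big)^2 .
\]
\item[(c)] Fix $q\ge2$ and positive integers $n_1,\dots,n_q$ with sum $2k$. Then
$\sum V_{g_1,n_1}\cdots V_{g_q,n_q}=O(V_g/g)$, where the sum is over all
$g_1,\dots,g_q\ge0$ for which the numbers $2g_i-2+n_i$ are positive with sum
$2g-2$.
\end{enumerate}
\end{theorem}

Let $A_k(L)$ and $B_k(L)$ be the numbers of non-separating and of separating
$k$-multicurves on $S$ with all components of length at most $L$.

\begin{lemma}\label{lem_mean}
With constants depending only on $k$,
\[
\E A_k(L)=O(L^{2k}e^{kL}),\qquad \E B_k(L)=O(L^{2k}e^{kL}/g).
\]
For fixed $L$ we have $\E A_k(L)\to\lambda(L)^k$ as $g\to\infty$, where
$\lambda(L)=\int_0^L\frac{\cosh x-1}{x}\,dx$.
\end{lemma}

\begin{proof}
Each $x_j$ occurs twice as a boundary length. So by (a), an orbit contributes at
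most $L^{2k}e^{kL}\prod_iV_{g_i,n_i}/V_g$. The non-separating $k$-multicurves
form one orbit, and (b) gives both claims about $A_k$. A separating orbit is
determined by the genera of the pieces and by the pattern in which they are
glued. The number of patterns depends only on $k$, so (c) gives the claim about
$B_k$.
\end{proof}

\section{Sparseness of $X_g$}\label{sec_T}

\subsection{Filling graphs}
A finite graph embedded in $S$ is \emph{filling} if its complementary components
are simply connected.

\begin{lemma}\label{lem_fill}
The closed $1$-neighborhood of a filling graph $\Gamma\subset S$ has area greater
than $3g$.
\end{lemma}

\begin{proof}
Lift a component $D$ of $S\setminus\Gamma$ injectively to the upper half plane.
Let $D_1\subset D$ consist of the points at distance greater than $1$ from
$\Gamma$. The map $(x,y)\mapsto(x,y/e)$ moves every point along a segment of
length $1$, so it sends $D_1$ into $D$. It also multiplies hyperbolic area by
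$e$. Hence $\Area(D_1)\le\Area(D)/e$. Summing over $D$, the neighborhood has area
at least $(1-1/e)\,4\pi(g-1)>3g$.
\end{proof}

\begin{cor}\label{cor_many}
A surface $S'\in X_g$ has more than $g/\sys(S')$ systoles.
\end{cor}

\begin{proof}
If there are $n$ systoles, then $3g<2n\sys(S')\sinh1<3n\sys(S')$.
\end{proof}

\subsection{Two lemmas on random surfaces}
From now on put
\[
L_g=\tfrac35\log g .
\]

\begin{lemma}\label{lem_few}
$P_{WP}\big(N(S,L_g)\le g^{2/3}\big)\to1$ as $g\to\infty$.
\end{lemma}

\begin{proof}
Since $N(S,L)=A_1(L)+B_1(L)$, Lemma \ref{lem_mean} gives
$\E N(S,L_g)=O(g^{3/5}\log^2g)$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem_sys}
If $s_g\to\infty$, then $P_{WP}(\sys(S)\le s_g)\to1$ as $g\to\infty$.
\end{lemma}

\begin{proof}
Fix $s>0$. Call a simple closed geodesic of length at most $s$ \emph{good} if it
belongs to no separating multicurve having at most three components, each of
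length at most $4s$.

Suppose two simple closed geodesics $\gamma,\beta$ of length at most $s$ cross.
Cut $S$ along $\gamma$, and take one of the arcs into which $\beta$ is cut. A
regular neighborhood of this arc and of the one or two boundary circles it meets
is a pair of pants. Its boundary curves are homotopic to curves of length at
most $2\ell_\gamma+2\ell_\beta\le4s$. They are essential, because geodesics form
no bigons and $S$ is not a torus. Straightening them gives a geodesic pair of
pants with $\gamma$ as a cuff. Its area $2\pi$ is less than $\Area(S)$, so its
cuffs separate $S$. Hence $\gamma$ is not good.

So distinct good geodesics are disjoint. By definition, one or two of them then
form a non-separating multicurve. The number $Z$ of good geodesics therefore
satisfies
\[
A_1(s)-\sum_{k=1}^3B_k(4s)\le Z\le A_1(s),\qquad Z(Z-1)\le A_2(s).
\]
Write $\lambda=\lambda(s)$. Lemma \ref{lem_mean} gives $\E Z\to\lambda$ and
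$\E Z^2\le\lambda^2+\lambda+o(1)$. By the Cauchy--Schwarz inequality,
\[
P_{WP}(\sys(S)\le s)\ge P_{WP}(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}
\ge\frac{\lambda}{\lambda+1}-o(1).
\]
The lemma follows because $\lambda(s)\to\infty$ as $s\to\infty$.
\end{proof}

\subsection{The sparseness of $X_g$}

\begin{theorem}\label{thm_T}
For every function $\omega(g)\to\infty$,
\[
P_{WP}\Big(d_{\mathcal T}(S,X_g)<\tfrac14\log\log g-\omega(g)\Big)\to0
\quad\text{as } g\to\infty .
\]
In particular $P_{WP}\big(d_{\mathcal T}(S,X_g)<\frac15\log\log g\big)\to0$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem_few} and \ref{lem_sys}, with probability tending to $1$,
\[
N(S,L_g)\le g^{2/3}\le g/L_g
\qquad\text{and}\qquad \sys(S)\le\tfrac35e^{4\omega(g)} .
\]
Take such an $S$ and any $S'\in X_g$, with any markings, and put
$K=e^{2d_{\mathcal T}(S,S')}$.

Suppose that $K^2\sys(S)\le L_g$. Lemma \ref{lem_wolpert} gives
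$\sys(S')\le K\sys(S)\le L_g$, so $S'$ has more than $g/L_g$ systoles by
Corollary \ref{cor_many}. By Lemma \ref{lem_wolpert} again, each of them has
length at most $K^2\sys(S)\le L_g$ on $S$. This contradicts
$N(S,L_g)\le g/L_g$. Therefore
\[
d_{\mathcal T}(S,S')=\tfrac14\log K^2>\tfrac14\log\frac{L_g}{\sys(S)}
\ge\tfrac14\log\log g-\omega(g).
\]
For the last assertion take $\omega(g)=\frac1{20}\log\log g$.
\end{proof}

In particular, as in \cite{Gao}, no neighborhood of $X_g$ of fixed radius covers
the thick part of $\mathcal M_g$ in large genus.

\begin{cor}
For large $g$ there is a surface $S$ with $\sys(S)>1$ and
$d_{\mathcal T}(S,X_g)\ge\frac15\log\log g$.
\end{cor}

\begin{proof}
We have $P_{WP}(\sys(S)\le1)\le\E N(S,1)\to\lambda(1)<1$. Now apply Theorem
\ref{thm_T}.
\end{proof}

\section{The Weil--Petersson distance version of Theorem \ref{thm_T}}
\label{sec_WP}

\subsection{Lower bounds on Weil--Petersson distance}
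The injectivity radius $\inj_S(p)$ is half the length of a shortest essential
loop based at $p$. It is a $1$-Lipschitz function of $p$. Its minimum is
$\sys(S)/2$, attained at every point of every systole. We normalize $d_{wp}$ as in
\cite{Wu} and \cite{Gao}, and put $\kappa=0.3884$.

\begin{theorem}[Wu {\cite[Theorem 1.1]{Wu}}]\label{thm_wu}
For any two marked surfaces $S,S'$ there is a homeomorphism $f\colon S'\to S$
such that
\[
\Big|\sqrt{\inj_S(f(p))}-\sqrt{\inj_{S'}(p)}\Big|\le\kappa\,d_{wp}(S,S')
\qquad\text{for all }p\in S'.
\]
\end{theorem}

In Wu's formulation the Weil--Petersson geodesic is lifted to a horizontal path
of hyperbolic metrics on a fixed surface, and $f$ is the identity map of that
surface.

\subsection{The theorem with respect to Weil--Petersson distance}

\begin{lemma}\label{lem_thin}
For every $S$ and every $r>0$,
\[
\Area\{p\in S:\inj_S(p)\le r\}\le2e^rN(S,2r).
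\]
\end{lemma}

\begin{proof}
Let $\inj_S(p)\le r$. A shortest essential loop at $p$ is simple, since its two
halves are distinct radii of the embedded open disk of radius $\inj_S(p)$ about
$p$. So it is freely homotopic to a simple closed geodesic $\gamma$, of length
$\ell\le2r$. Let $w$ be the distance from a lift of $p$ to the axis of the
corresponding deck transformation. The displacement formula for a hyperbolic
isometry gives
\[
\sinh(\ell/2)\cosh w=\sinh\inj_S(p)\le\sinh r .
\]
Thus $p$ lies in the $w_\gamma$-neighborhood of $\gamma$, where
$\cosh w_\gamma=\sinh r/\sinh(\ell/2)$. That neighborhood has area at most
$2\ell\cosh w_\gamma\le4\sinh r\le2e^r$. Sum over $\gamma$.
\end{proof}

\begin{theorem}\label{thm_WP}
As $g\to\infty$,
\[
P_{WP}\Big(d_{wp}(S,X_g)<0.7\sqrt{\log g}\Big)\to0 .
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem_few} and \ref{lem_sys} we may assume that
$N(S,L_g)\le g^{2/3}$ and $\sys(S)\le\log\log g$. Put $r=L_g/2=0.3\log g$. By
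Lemma \ref{lem_thin}, the set $\{\inj_S\le r\}$ has area at most $2g^{29/30}<3g$.
By Lemma \ref{lem_fill} it does not contain the $1$-neighborhood of any filling
graph. Since $\inj_S$ is $1$-Lipschitz, every filling graph in $S$ has a point
where $\inj_S>r-1$.

Take any $S'\in X_g$, with any markings. Put $d=d_{wp}(S,S')$, and let $f$ be
given by Theorem \ref{thm_wu}. Applying that theorem at a point which $f$ sends
to a systole of $S$, we get
\[
\sqrt{\sys(S')/2}\le\sqrt{\sys(S)/2}+\kappa d .
\]
The image under $f$ of the union of the systoles of $S'$ is a filling graph in
$S$. So some point $p$ on a systole of $S'$ has $\inj_S(f(p))>r-1$. Applying the
theorem at $p$, we get
\[
\sqrt{r-1}<\sqrt{\sys(S')/2}+\kappa d\le\sqrt{\sys(S)/2}+2\kappa d .
\]
Hence
\[
d>\frac{\sqrt{0.3\log g-1}-\sqrt{\frac12\log\log g}}{0.7768}.
\]
Since $\sqrt{0.3}/0.7768>0.705$, the right side exceeds $0.7\sqrt{\log g}$ for
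large $g$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{Gao}, eliminating $\sys(S')$ from the two
inequalities in the proof of Theorem 5.7 appears to give the leading constant
$0.5/0.7768\approx0.6437$ rather than $0.6521$. Theorem \ref{thm_WP} shows that
the statement is true with the constant printed there.
\end{remark}

\begin{thebibliography}{NWX23}

\bibitem[APP11]{APP11} J.~W. Anderson, H. Parlier and A. Pettet, \emph{Small
filling sets of curves on a surface}, Topology Appl. 158 (2011);
arXiv:0909.1966.

\bibitem[APP16]{APP16} J.~W. Anderson, H. Parlier and A. Pettet, \emph{Relative
shapes of thick subsets of moduli space}, Amer. J. Math. 138 (2016);
arXiv:1306.6146.

\bibitem[Gao24]{Gao} Y. Gao, \emph{The shape of the filling-systole subspace in
surface moduli space and critical points of the systole function}, Algebr. Geom.
Topol. 24 (2024), 2011--2038; arXiv:2111.07732.

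\bibitem[Mir07]{Mir07} M. Mirzakhani, \emph{Simple geodesics and
Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent.
Math. 167 (2007), 179--222.

\bibitem[Mir13]{Mir13} M. Mirzakhani, \emph{Growth of Weil--Petersson volumes and
random hyperbolic surfaces of large genus}, J. Differential Geom. 94 (2013);
arXiv:1012.2167.

\bibitem[MP19]{MP} M. Mirzakhani and B. Petri, \emph{Lengths of closed geodesics
on random surfaces of large genus}, Comment. Math. Helv. 94 (2019);
arXiv:1710.09727.

\bibitem[MZ15]{MZ} M. Mirzakhani and P. Zograf, \emph{Towards large genus
asymptotics of intersection numbers on moduli spaces of curves}, Geom. Funct.
Anal. 25 (2015), 1258--1289.

\bibitem[Mon22]{Mon} L. Monk, \emph{Benjamini--Schramm convergence and spectra of
random hyperbolic surfaces of high genus}, Anal. PDE 15 (2022);
arXiv:2002.00869.

\bibitem[MT22]{MT} L. Monk and J. Thomas, \emph{The tangle-free hypothesis on
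random hyperbolic surfaces}, Int. Math. Res. Not. (2022); arXiv:2008.09363.

\bibitem[NWX23]{NWX} X. Nie, Y. Wu and Y. Xue, \emph{Large genus asymptotics for
lengths of separating closed geodesics on random surfaces}, J. Topol. 16 (2023);
arXiv:2009.07538.

\bibitem[Thu86]{Thu} W.~P. Thurston, \emph{A spine for Teichm\"uller space},
preprint, 1986.

\bibitem[Wol79]{Wol} S. Wolpert, \emph{The length spectra as moduli for compact
Riemann surfaces}, Ann. of Math. 109 (1979), 323--351.

\bibitem[Wu22]{Wu} Y. Wu, \emph{A new uniform lower bound on Weil--Petersson
distance}, Calc. Var. Partial Differential Equations 61 (2022);
arXiv:2005.09196.

\end{thebibliography}
\end{document}
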